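\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title[Survival Probabilities in Rational Polygons]{Survival Probabilities and Non-escaping Periodic Orbits in Rational Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P(T)$ be the probability that a billiard trajectory in a polygon avoids a hole in the boundary up to time $T$. Dettmann asked whether the decay of $P(T)$ is determined by the periodic orbits that avoid the hole. For every rational polygon and every hole, we show that $P(T)$ agrees, up to a bounded factor, with an explicit sum over these orbits.

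We then describe the possible rates. The law $P(T)\sim c/T$ with $c>0$ holds exactly when the number of non-escaping periodic families is finite and nonzero. When it is infinite,
$$\frac{\log T}{T}\ll P(T)\ll \frac{(\log T)^{2g-1}}{T},$$
where $g$ is the genus of the unfolding. For translation surfaces, the exponent $2g-1$ is sharp in every genus. For lattice polygons, including all regular polygons, we prove that $P(T)$ either vanishes eventually or is asymptotic to $c(\log T)^k/T$ for an integer $k$, which can be arbitrarily large.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a polygon and let $H\subset\partial Q$ be a \emph{hole}, that is, a nonempty finite union of closed segments of positive length. Start a unit speed billiard trajectory at a uniformly random point of $Q$, in a uniformly random direction. This paper concerns the \emph{survival probability} $P(T)$, the probability that the trajectory has not reached $H$ by time $T$.

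In strongly chaotic billiards one expects exponential decay, and in regular ones decay of order $1/T$ \cite{BB}. The latter rate holds for the circle \cite{BD} and for a flat torus with a small round hole \cite{BGW}. For general polygons the evidence has been numerical (see \cite{KV} and \cite[Section 4]{Det}). Dettmann records experiments in which $P(T)$ decays like $c/T$ when a periodic orbit is present. He asks \cite[Open problem 7]{Det} whether the asymptotic survival probability in polygonal billiards is ``entirely determined by the neighbourhoods of non-escaping periodic orbits''.

We answer this question for rational polygons, whose angles are rational multiples of $\pi$. Such a polygon unfolds to a translation surface $X$, of area $|X|$ and genus $g$, on which periodic orbits fill cylinders. A \emph{non-escaping cylinder} is a cylinder $C\subset X$ that avoids the lifts of $H$ and of the vertices, and is maximal with this property. Write $\ell_C$ for its circumference and $w_C$ for its width, and set
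$$\sigma(T)=\frac1{\pi|X|}\sum_{\substack{C\text{ non-escaping}\\ \ell_C\le T/2}}\ell_Cw_C^2 .$$

\begin{theorem}\label{thm:main}
Let $Q$ be a rational polygon with a hole $H$. There is $\kappa>0$, depending only on $Q$ and the number of segments in $H$, such that for all sufficiently large $T$,
$$\frac{\sigma(T)}{T}\le P(T)\le \kappa\,\frac{\sigma(T)}{T}.$$
\end{theorem}

The lower bound counts only trajectories that spend the whole time in a single non-escaping cylinder. These therefore make up a fixed proportion of all survivors, even when there are aperiodic orbits that never escape. Sums like $\sigma$ are familiar from the corridors of the periodic Lorentz gas \cite{Bl}. In a polygon, however, $\sigma$ may be unbounded, and our second result says exactly when this happens.

\begin{theorem}\label{thm:tri}
Let $Q$ be a rational polygon with a hole.
\begin{enumerate}[(i)]
\item If there is no non-escaping cylinder, then $P(T)=0$ for all large $T$.
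\item If their number is finite and nonzero, then $P(T)\sim c/T$ for some $c>0$.
\item If there are infinitely many, then $(\log T)/T\ll P(T)\ll(\log T)^{2g-1}/T$.
\end{enumerate}
\end{theorem}

Thus the decay exponent is always $1$, unless escape takes bounded time. The upper bound in (iii) comes from an estimate that is uniform over all translation surfaces of a given genus.

\begin{theorem}\label{thm:upper}
Let $X$ be a translation surface of genus $g$, and let $e\subset X$ be an embedded closed segment containing no cone point. Let $\varrho$ be the length of the shortest non-contractible closed curve on the surface obtained by cutting $X$ along $e$. For every $T>0$, the set of directions in which some trajectory of length $T$ misses $e$ has measure
$$\ll_g \frac{|X|}{\varrho T}\Big(\log\Big(2+\frac{\varrho T}{|X|}\Big)\Big)^{2g-1}.$$
\end{theorem}

More can be said when $Q$ is a \emph{lattice polygon}, meaning that the Veech group of $X$ is a lattice. Examples are the regular polygons \cite{Vee} and the polygons made of squares of a grid \cite{GJ}.

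\begin{theorem}\label{thm:lattice}
Let $Q$ be a lattice polygon with a hole, and suppose that a non-escaping cylinder exists. Then there are $c>0$ and an integer $0\le k\le 2g-1$ such that
$$P(T)\sim c\,\frac{(\log T)^k}{T}.$$
\end{theorem}

The integer $k$ measures how deeply the trapped regions in different directions can be nested (Definition \ref{def:depth}). In Theorem \ref{thm:tri}(ii) and Theorem \ref{thm:lattice}, Dettmann's question has a positive answer with no loss of constants. Indeed, the proofs show that almost every long surviving trajectory, apart from two end pieces of bounded length, stays in the closure of a union of parallel non-escaping cylinders.

Logarithms occur already for the square, and the exponent $2g-1$ cannot be lowered in Theorem \ref{thm:upper}.

\begin{prop}\label{prop:ex}
\begin{enumerate}[(a)]
\item For the unit square with the hole $[0,h]\times\{0\}$, where $0<h<1$,
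$$P(T)\sim\frac4\pi\sum_{1\le q<1/h}\frac{\varphi(q)}{q}(1-qh)^2\cdot\frac{\log T}{T}.$$
Here $\varphi$ is Euler's function.
\item For every $g\ge1$ there is a translation surface of genus $g$ with a slit whose survival probability is asymptotic to $c(\log T)^{2g-1}/T$ with $c>0$.
\item The integer $k$ in Theorem \ref{thm:lattice} is unbounded as the polygon and the hole vary.
\end{enumerate}
\end{prop}

We do not treat irrational polygons, for which the question remains open. For rational polygons that are not lattice polygons, we do not claim that $\sigma(T)$ is comparable to a single power of $\log T$.

The closest earlier results concern counting. Aulicino, Masur, Pan and Su \cite{AMPS} count the saddle connections that avoid a distinguished slit on a surface in a hyperelliptic component of dimension $d$. They obtain the growth rate $L(\log L)^{d-2}$, as an upper bound for every surface and as a lower bound for almost every surface. Aulicino and Masur \cite{AM} give asymptotics for the slit torus. These are logarithms of the same origin as ours, but our proofs do not use their results.

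To prove Theorem \ref{thm:main}, we show that the long flights in a given direction lie in a subsurface whose boundary is short after a linear change of coordinates. A theorem of Vorobets \cite{Vor} then places a large cylinder inside it. Theorem \ref{thm:upper} is proved by induction on the Euler characteristic of such subsurfaces. The idea of merging two subsurfaces with short boundary into a larger one is due to Kerckhoff, Masur and Smillie \cite{KMS}; see also \cite{EM,MW}. We combine it with a stopping time, which makes each step cost only one logarithm. For Theorems \ref{thm:tri} and \ref{thm:lattice}, we view a trajectory nearly parallel to a trapped direction as a vertical trajectory on a strongly sheared surface. The survival probability then becomes an average along a horocycle orbit.

\section{Preliminaries}

We write $|\cdot|$ for area, and also for Lebesgue measure on the circle of directions $\R/\pi\Z$. See \cite{MT} for the basic facts on translation surfaces used here.

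\subsection{Domains}
Let $X$ be a compact connected translation surface, and let $\Sigma$ be a nonempty finite set containing the cone points. Let $2\pi m$ be the sum of the angles at the points of $\Sigma$. Saddle connections join points of $\Sigma$, while trajectories and cylinders avoid $\Sigma$. Cylinders are open.

\begin{defn}
A \emph{domain} is a nonempty open set $D\subset X\setminus\Sigma$ which, for some triangulation of $X$ by saddle connections, is a union of open triangles and open edges and omits at least one edge. The omitted edges that border a triangle of $D$ are its \emph{walls}.
\end{defn}

Every domain has a wall. Let $A_D(T,\theta)$ be the area of the set of points from which the trajectory of length $T$ in direction $\theta$ lies in $D$. It is nonincreasing in $T$ and unchanged when the direction is reversed. For a set of directions $J$, put
$$I_D(T,J)=\int_JA_D(T,\theta)\,d\theta,\qquad P_D(T)=\frac{I_D(T,\R/\pi\Z)}{\pi|X|}.$$

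A wall that enters a cylinder crosses it completely, since its endpoints are in $\Sigma$. Hence a maximal cylinder lies in $D$ as soon as one of its closed trajectories does. We call such cylinders non-escaping, and define $\sigma(T)$ as in the introduction.

For a rational polygon, let $\Sigma$ consist of the lifts of the vertices and of the endpoints of the segments of $H$. The complement of $\Sigma$ and of the lifts of $H$ is a domain $D$ with $P_D=P$. We prove Theorems \ref{thm:main} and \ref{thm:tri} for all domains.

\subsection{Trapped sets}
Remove from $X$ the set $\Sigma$ and all saddle connections in direction $\theta$. What remains has finitely many connected components, the \emph{$\theta$-components}. Each is either a cylinder or \emph{minimal}, meaning that every half-infinite trajectory in it in direction $\theta$ is dense in it. We call a component \emph{trapped} if it is contained in $D$.

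A component that contains a bi-infinite trajectory in direction $\theta$ lying in $D$ meets no wall, so it is trapped. Hence the closure $K_\theta(D)$ of the union of the trapped components is also the closure of the union of these trajectories. Set
$$D_\theta=D\cap\inte K_\theta(D).$$
This set consists of the trapped components, together with those saddle connections in direction $\theta$ that lie in $D$ and have trapped components on both sides. It is either empty or a domain whose walls all have direction $\theta$. We put $\emptyset_\theta=\emptyset$.

\subsection{Existence of cylinders}

\begin{theorem}[{Vorobets \cite[Theorem 1.3]{Vor}}]\label{thm:vor}
The surface $X\setminus\Sigma$ contains a cylinder of circumference at most $2^{2^{4m}}\sqrt{|X|}$ and area at least $|X|/m$.
\end{theorem}

We need a version for surfaces with boundary.

\begin{lemma}\label{lem:short}
For every $N$ there is $\varepsilon_N>0$ with the following property. Let $Z$ be obtained from at most $N$ Euclidean triangles by gluing some pairs of edges by translations. Suppose that every unglued edge has length at most $\varepsilon_N\sqrt{|Z|}$. Then $Z$ contains a cylinder $C$, disjoint from the vertices and the unglued edges, with $\ell_C\ll_N\sqrt{|Z|}$ and $|C|\gg_N|Z|$.
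\end{lemma}

\begin{proof}
To each unglued edge that is neither horizontal nor vertical, attach a right triangle with that edge as hypotenuse and with horizontal and vertical legs. For small $\varepsilon_N$, this at most doubles the area.

The integral of $dx$ over the boundary is zero. So the horizontal boundary edges with the surface above them have the same total length as those with the surface below them. The same holds for the vertical edges. After subdividing at $O(N)$ points, we can therefore glue all boundary edges in pairs by translations. Mark all vertices. The result is a union of at most $N$ closed translation surfaces, with total angle $O(N)$ at the marked points.

Apply Theorem \ref{thm:vor} to the one of largest area. We get a cylinder with the required circumference and area, whose width is thus $\gg_N\sqrt{|Z|}$. If $\varepsilon_N$ is small, the unglued edges of $Z$ and the new legs are too short to cross it, so they miss it. The cylinder cannot lie in an attached triangle, and hence it lies in $Z$.
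\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The main step turns a set of long surviving trajectories into a non-escaping cylinder of comparable area.

\begin{lemma}\label{lem:cyl}
There is $\kappa=\kappa(m)$ with the following property. Let $D$ be a domain whose walls have length at most $\Delta$, and let $\theta$ be a direction without saddle connections. Suppose $T\ge\kappa\Delta$ and $A_D(T,\theta)>0$. Then there is a non-escaping cylinder $C$, of direction $\theta_C$, such that
$$A_D(T,\theta)\le\kappa|C|,\qquad \ell_C|\cos(\theta-\theta_C)|\le \frac T4,\qquad \ell_C|\sin(\theta-\theta_C)|\le\frac{\kappa|C|}{T}.$$
\end{lemma}

\begin{proof}
Take $\theta$ vertical. No wall is vertical and the vertical flow is minimal, so every vertical ray avoiding $\Sigma$ meets a wall. Extend each vertical ray that leaves a point of $\Sigma$ into $D$ until it first meets a wall.

These at most $2m$ cuts divide $D$ into at most $4m$ trapezoids, some of which may be triangles. The top and bottom of a trapezoid lie in walls, and each of its vertical sides consists of at most two cuts. Call the length of its longer vertical side its \emph{height}. Its area is at least half its height times its width.

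Let $K$ be a large constant depending on $m$. Among the numbers $h=TK^{-i}$ with $1\le i\le 4m+1$, choose one such that no height lies in $(h,Kh)$. If $\kappa\ge K^{4m+1}$, then $h\ge\Delta$. Let $Z\subset D$ be the union of the trapezoids of height at least $Kh$, glued along their common cuts, and let $a=|Z|$. Since $Kh\le T$, we have $A_D(T,\theta)\le a$.

The widths of the trapezoids of $Z$ add up to at most $2a/(Kh)$. An unglued edge of $Z$ is either a piece of a wall or a cut bordering a trapezoid of height at most $h$. So its vertical extent is at most $h$, and its horizontal extent is at most $2a/(Kh)$. Apply the area preserving map
$$(x,y)\mapsto(x/\lambda,\lambda y),\qquad\lambda=h^{-1}\sqrt{a/K}.$$
Every unglued edge now has length at most $3\sqrt{a/K}$. Since $Z$ is made of $O(m)$ triangles, Lemma \ref{lem:short} applies for large $K$.

In the original coordinates, we obtain a cylinder in $Z$ of area $\gg_m a$. Its holonomy has vertical component $\ll_m\sqrt a/\lambda=h\sqrt K\le T/\sqrt K$. Its horizontal component is $\ll_m\lambda\sqrt a\le K^{4m+1}a/T$. Fix $K$ so large that the vertical component is at most $T/4$, and let $C$ be the maximal cylinder containing this one.
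\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For large $T$, the cylinder in Lemma \ref{lem:cyl} has $\ell_C\le T/2$. As $|C|=\ell_Cw_C$, for almost every $\theta$ we get
$$A_D(T,\theta)\le\kappa\sum_{\ell_C\le T/2}\ell_Cw_C\,\mathbf 1\big[\,|\sin(\theta-\theta_C)|\le\kappa w_C/T\,\big],$$
where the sum is over non-escaping cylinders. Integrating gives $P_D(T)\le\pi\kappa^2\sigma(T)/T$.

For the lower bound, let $E_C$ be the set of pairs $(p,\theta)$, with $\theta\in[0,\pi)$, whose trajectory of length $T$ lies in $C$. The widths of the cylinders of $X$ are bounded. So for large $T$, uniformly in $C$, the measure of $E_C$ is
\begin{equation}\label{eq:corridor}
\int_{-\pi/2}^{\pi/2}\ell_C\,(w_C-T|\sin\phi|)_+\,d\phi\ \ge\ \frac{\ell_Cw_C^2}{T}.
\end{equation}

It remains to show that $E_C$ and $E_{C'}$ are disjoint when $C\ne C'$ and $\ell_C+\ell_{C'}\le T$. Suppose that $(p,\theta)$ lies in both. Distinct parallel maximal cylinders are disjoint, so $\alpha=|\sin(\theta_C-\theta_{C'})|>0$. The closed trajectory of $C$ through $p$ crosses all of $C'$, which gives $w_{C'}\le\alpha\ell_C$. Likewise $w_C\le\alpha\ell_{C'}$. Hence
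$$\alpha\le|\sin(\theta-\theta_C)|+|\sin(\theta-\theta_{C'})|<\frac{w_C+w_{C'}}{T}\le\alpha,$$
a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}

Let $S$ be the surface obtained by cutting $X$ along $e$. It has one boundary component and Euler characteristic $1-2g$. In this section implied constants depend only on $g$.

\subsection{Pieces}
For a piecewise smooth curve $\gamma$, let $V_\theta(\gamma)$ be its total variation perpendicular to $\theta$. Every non-contractible closed curve in $S$ is homotopic to a geodesic made of finitely many straight segments.

We use two standard facts about intersection numbers with a measured foliation \cite[Expos\'e 5]{FLP}, \cite[\S24]{Str}. First, the geodesic minimizes $V_\theta$ in its homotopy class, for every $\theta$. Second, a finite family of disjoint non-contractible simple closed curves can be isotoped so that its total $V_\theta$ is arbitrarily close to the sum of these minima. Both facts pass from closed surfaces to $S$, because $S$ is a locally convex subsurface of the closed translation surface obtained by gluing two copies of $S$ crosswise along the slit.

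\begin{defn}
A \emph{piece} is a compact connected subsurface $Y\subset S$ such that each component of $\partial Y$ is non-contractible in $S$ and no component of $S\setminus Y$ is an annulus. A component of $\partial Y$ is either $\partial S$ or a curve in the interior of $S$. The \emph{level} of $Y$ is $-\chi(Y)\in\{0,\dots,2g-1\}$. We let $\delta_Y(\theta)$ be the sum of $V_\theta$ over the geodesic representatives of the components of $\partial Y$.
\end{defn}

Suppose that a piece $W$ contains a neighborhood of a piece $Y$. No component of $W\setminus Y$ is a disc, so the level of $W$ is at least that of $Y$. If the levels are equal, all these components are annuli. None has both boundary curves in $\partial Y$, since $Y$ is a piece, so $W$ is isotopic to $Y$. In particular, $S$ is the only piece of level $2g-1$.

For $\eta>0$, define the open set
$$U_j(\eta)=\{\theta:\ \delta_Y(\theta)<\eta\text{ for some piece $Y$ of level at least }j\}.$$

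\begin{lemma}\label{lem:closing}
For all but countably many $\theta$, if a trajectory of length $T$ in direction $\theta$ misses $e$, then $\theta\in U_0(2^{4g+1}|X|/T)$.
\end{lemma}

\begin{proof}
Mark the cone points and the endpoints of $e$, and assume that there is no saddle connection in direction $\theta$. Take $\theta$ vertical. The first return map to $e$ divides $S$ into $n\le4g-1$ parallelograms. Their vertical sides have lengths $h_1\ge\dots\ge h_n$, with $h_1\ge T$.

Let $j$ be the least index with $h_j>h_{j+1}+\dots+h_n$. For $i<j$, the sum $h_i+\dots+h_n$ is at most twice $h_{i+1}+\dots+h_n$. Therefore $T\le2^jh_j$.

Call the first $j$ parallelograms tall. The right side of a tall parallelogram is longer than the left sides of all the non-tall ones together. So it is glued along some interval to the left side of a tall one. Following these gluings, we find a cycle of distinct tall parallelograms, and a simple closed curve $\gamma$ crossing each of them once from left to right.

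The holonomy of $\gamma$ is nonzero, so $\gamma$ is non-separating and an annular neighborhood $Y$ of it is a piece. Moreover, $V_\theta(\gamma)$ is a sum of widths of distinct tall parallelograms. Hence $\delta_Y(\theta)\le2|X|/h_j\le2^{4g}|X|/T$.
\end{proof}

\begin{lemma}\label{lem:merge}
If there are $3g$ pairwise non-isotopic pieces $Y$ of level $j$ with $\delta_Y(\theta)<\rho$, then $\theta\in U_{j+1}(3\rho)$.
\end{lemma}

\begin{proof}
Isotope the pieces into general position so that $V_\theta(\partial Y)<\rho$ for each of them. The surface $S$ contains at most $3g-1$ disjoint non-isotopic pieces of level $0$, and at most $2g-1$ disjoint pieces of positive level. So two of our pieces, $Y$ and $Y'$, intersect.

Take a thin neighborhood of $Y\cup Y'$, and add those components of its complement that are discs or annuli. This gives a piece $W$. Its boundary curves are homotopic to distinct boundary curves of the neighborhood, so $\delta_W(\theta)<3\rho$. If $W$ had level $j$, it would be isotopic to both $Y$ and $Y'$. Hence its level is larger than $j$.
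\end{proof}

\subsection{The main estimate}
Theorem \ref{thm:upper} follows from Lemma \ref{lem:closing} and the case $j=0$ of the next proposition.

\begin{prop}
Let $\Lambda(\eta)=\log(2+\varrho/\eta)$. For $0\le j\le2g-1$ and $\eta>0$,
$$|U_j(\eta)|\ll\frac\eta\varrho\,\Lambda(\eta)^{2g-1-j}.$$
\end{prop}

\begin{proof}
We use downward induction on $j$. If $e$ has length $r$ and direction $\theta_e$, then $\delta_S(\theta)=2r|\sin(\theta-\theta_e)|$ and $\varrho\le2r$. This gives the case $j=2g-1$.

Now let $j<2g-1$. We may assume $\eta<\varrho/4$, as otherwise the bound is trivial. Let $\mathcal Y$ be the countable set of isotopy classes of pieces $Y$ of level $j$ with $\delta_Y(\theta_Y)<\eta$ for some $\theta_Y$, which we fix.

If the geodesic boundary of $Y$ has segments of lengths $L_i$ and directions $\theta_i$, then $\delta_Y(\theta)=\sum_iL_i|\sin(\theta-\theta_i)|$. Put $L_Y=\sum_i L_i\ge\varrho$. Since $|\sin(\theta-\theta')|$ is a metric on $\R/\pi\Z$,
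\begin{equation}\label{eq:linear}
\big|\delta_Y(\theta)-L_Y|\sin(\theta-\theta_Y)|\big|<\eta\qquad\text{for all }\theta.
\end{equation}
Define the arcs $B_Y(\rho)=\{\theta:L_Y|\sin(\theta-\theta_Y)|<\rho\}$. By \eqref{eq:linear},
\begin{equation}\label{eq:cover}
U_j(\eta)\subset U_{j+1}(\eta)\cup\bigcup_{Y\in\mathcal Y}B_Y(2\eta).
\end{equation}

Let $\rho_Y$ be the least $\rho\in\{2\eta,4\eta,8\eta,\dots\}$ such that
\begin{equation}\label{eq:stop}
\rho>\varrho/2\qquad\text{or}\qquad|B_Y(\rho)\cap U_{j+1}(6\rho)|\ge\tfrac12|B_Y(\rho)|.
\end{equation}
It takes $O(\Lambda(\eta))$ values. Fix one value $\rho$, and set $\mathcal Y_\rho=\{Y:\rho_Y=\rho\}$ and $E_\rho=\bigcup_{Y\in\mathcal Y_\rho}B_Y(\rho)$. We claim that
\begin{equation}\label{eq:E}
|E_\rho|\ll\frac\rho\varrho\,\Lambda(\eta)^{2g-2-j}.
\end{equation}
This is trivial if $\rho>\varrho/2$. Otherwise, recall that a finite family of arcs has a subfamily with the same union in which no point is covered three times. So \eqref{eq:stop} gives $|E_\rho|\le4|U_{j+1}(6\rho)|$, and \eqref{eq:E} follows from the induction hypothesis.

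Next we show that
\begin{equation}\label{eq:shrink}
\Big|\bigcup_{Y\in\mathcal Y_\rho}B_Y(2\eta)\Big|\ll\frac\eta\rho\,|E_\rho|.
\end{equation}
This is clear if $\rho=2\eta$. If $\rho\ge4\eta$, then \eqref{eq:stop} fails at $\rho/2$ for every $Y\in\mathcal Y_\rho$. Thus $\rho/2\le L_Y$, and the set
$$F_Y=B_Y(\rho/2)\setminus U_{j+1}(3\rho)$$
has at least half the measure of $B_Y(\rho/2)$. On $F_Y$ we have $\delta_Y<\rho$, by \eqref{eq:linear}. So by Lemma \ref{lem:merge}, no direction lies in $3g$ of the sets $F_Y$. Using the convexity of $\arcsin$ on $[0,1]$, we obtain
$$\sum_{Y\in\mathcal Y_\rho}|B_Y(2\eta)|\le\frac{4\eta}\rho\sum_{Y\in\mathcal Y_\rho}|B_Y(\rho/2)|\le\frac{8\eta}\rho\sum_{Y\in\mathcal Y_\rho}|F_Y|\le\frac{24g\eta}{\rho}|E_\rho|.$$
This proves \eqref{eq:shrink}. Combine it with \eqref{eq:E}, sum over $\rho$, and use \eqref{eq:cover}.
\end{proof}

\section{Survival near a trapped direction}

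In this section we prove two lemmas about trajectories whose direction is close to a given one. The first replaces a domain by its trapped set.

\begin{lemma}\label{lem:local}
Let $D$ be a domain and $\theta_0$ a direction. There are $\varepsilon,t_0>0$ such that the following holds for $0<|\theta-\theta_0|<\varepsilon$. Every trajectory in $D$ of direction $\theta$ lies in $D_{\theta_0}$ after a piece of length $t_0$ is removed from each end. Consequently, $D_\theta=(D_{\theta_0})_\theta$, and for $T>2t_0$,
$$A_{D_{\theta_0}}(T,\theta)\le A_D(T,\theta)\le A_{D_{\theta_0}}(T-2t_0,\theta).$$
\end{lemma}

\begin{proof}
Take $\theta_0$ horizontal, and let $W$ be a horizontal component that is not trapped. We claim that there are $t_1,\varepsilon>0$ such that $W\cap D$ contains no trajectory of length $t_1$ with direction within $\varepsilon$ of the horizontal.

We may assume that $W$ meets $D$. Then $W$ meets a wall, which cannot be horizontal. If $W$ is a cylinder, this wall crosses it and the claim is clear.

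Suppose that $W$ is minimal and the claim fails. Then there are trajectories in $W\cap D$, with lengths tending to infinity and slopes tending to zero, that converge locally uniformly to a horizontal path $\gamma\colon[0,\infty)\to X$. If $\gamma$ eventually avoids $\Sigma$, it is dense in $W$ and crosses the wall. So do the approximating trajectories, which is impossible.

Otherwise $\gamma$ runs along an infinite chain of horizontal saddle connections. The approximating trajectories do not meet these saddle connections. After passing to a subsequence, they all stay on the same side of $\gamma$, so $\gamma$ makes the angle $\pi$ on that side at each point of $\Sigma$. Hence $\gamma$ is periodic and bounds a horizontal cylinder on that side. This cylinder meets $W$, contradicting minimality. The claim follows, and we choose $t_1,\varepsilon$ to work for all such $W$.

Paths of bounded length between points of $\Sigma$ have only finitely many holonomies, so their nonzero vertical holonomies are bounded away from zero. After decreasing $\varepsilon$, it follows that a trajectory with $0<|\theta|<\varepsilon$ travels more than $2t_1$ between two crossings of horizontal saddle connections.

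Now let such a trajectory lie in $D$, and take a point on it farther than $t_1$ from both ends. If this point were in a component $W$ that is not trapped, one of the two adjacent pieces of length $t_1$ would lie in $W\cap D$, contrary to the claim. So we may take $t_0=t_1+1$.

In particular, $D$ and $D_{\theta_0}$ contain the same bi-infinite trajectories in direction $\theta$. This gives $K_\theta(D)=K_\theta(D_{\theta_0})\subset K_{\theta_0}(D)$, and hence $D_\theta=(D_{\theta_0})_\theta$. The inequalities hold because the flow preserves area.
\end{proof}

For a domain $D$ with horizontal walls, let $a(s,y)$ be the area of the set of points from which the trajectory with holonomy $(sy,y)$ lies in $D$. This is the area that survives the vertical flow for time $y$ in the sheared domain $u_sD$, where
$$u_s(x,y)=(x-sy,y).$$
The second lemma reduces our problem to the averages of $a$ in $s$. Its proof averages along the horocycle orbit in blocks and compares the sum over blocks with an integral. The same scheme is used for homogeneous horocycle flows by Kanigowski and Loyd \cite[Section 5.1]{KL}.

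\begin{lemma}\label{lem:avg}
Let $\tau>0$. Let $G_\pm\ge0$ be bounded nonincreasing functions such that
$$G_-(y)\le\frac1\tau\int_b^{b+\tau}a(s,y)\,ds\le G_+(y)\qquad\text{for all }b\in\R,\ y>0.$$
Then for small $\varepsilon>0$ and all $T>0$,
$$(2-O_\tau(\varepsilon))\int_0^{T\tan\varepsilon}G_-(y)\,dy\le T\,I_D(T,(-\varepsilon,\varepsilon))\le(2+O_\tau(\varepsilon))\int_0^{T\tan\varepsilon}G_+(y)\,dy.$$
\end{lemma}

\begin{proof}
We treat positive angles. Negative angles correspond to negative $s$ and are handled in the same way. With $s_0=\cot\varepsilon$,
$$I_D(T,(0,\varepsilon))=\int_{s_0}^\infty a\Big(s,\frac T{\sqrt{1+s^2}}\Big)\frac{ds}{1+s^2}.$$
Split the range into blocks $[b,b+\tau]$, with $b=s_0+n\tau$ and $n\ge0$. On such a block, $b\le\sqrt{1+s^2}\le b+\tau+1$. By monotonicity in $y$, the block contributes at most
$$\frac{\tau}{b^2}\,G_+\Big(\frac T{b+\tau+1}\Big)\le(1+O_\tau(\varepsilon))\int_{b+\tau+1}^{b+2\tau+1}G_+(T/s)\frac{ds}{s^2},$$
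and at least
$$\frac{\tau}{1+(b+\tau)^2}\,G_-(T/b)\ge(1-O_\tau(\varepsilon))\int_{b-\tau}^{b}G_-(T/s)\frac{ds}{s^2}.$$
Sum over the blocks and substitute $y=T/s$.
\end{proof}

\section{Proof of Theorem \ref{thm:tri}}

We first treat domains whose walls are parallel.

\begin{prop}\label{prop:alt}
Let $D$ be a domain with horizontal walls. One of the following holds.
\begin{enumerate}[(a)]
\item All horizontal components in $D$ are cylinders, the trajectories in $D$ have bounded vertical holonomy, and $P_D(T)\sim c/T$ for some $c>0$.
\item The non-escaping cylinders of $D$ satisfy $\sigma(T)\gg\log T$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the following property.
\begin{itemize}
\item[$(*)$] There is $M$ such that for every $s\ge1$, some non-escaping cylinder of area at least $1/M$ has holonomy $(x,y)$ with $0<y\le M$ and $|x-sy|\le M$.
\end{itemize}

\emph{Step 1: $(*)$ implies (b).} Only finitely many of these cylinders have $|x|\le2M$, and they account for a bounded set of $s$. Any other such cylinder $C$ has $x>2M$. It accounts for an interval of $s$ on which
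$$\int\frac{ds}s\le\log\frac{x+M}{x-M}\ll\frac1{\ell_C}\ll\ell_Cw_C^2.$$
The last inequality holds because $\ell_Cw_C\ge1/M$. The cylinders used for $s\le R$ have circumference at most $M(R+2)$. Hence $\log R\ll1+\sigma(2M(R+2))$, which gives (b).

\emph{Step 2: a minimal horizontal component $W\subset D$ gives $(*)$.} The component $W$ is made of at most $2m$ triangles, with horizontal unglued edges. The shears $u_s$ do not change these edges. So there is a fixed $\lambda>0$ such that Lemma \ref{lem:short} applies to $\operatorname{diag}(\lambda,\lambda^{-1})u_sW$ for every $s$. The cylinders obtained are not horizontal, since $W$ is minimal. This is $(*)$.

From now on, suppose that the horizontal components in $D$ are cylinders, with circumferences $\ell_i$ and widths $w_i$. For $t$ in the torus $\prod_i\R/\ell_i\Z$, let $D(t)$ be obtained by twisting the $i$-th cylinder by $t_i$. Then $u_sD$ is isomorphic to $D(t(s))$, where $t(s)=(-sw_i)_i$.

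\emph{Step 3: trajectories of unbounded vertical holonomy give $(*)$.} Take a trajectory in $D$ with holonomy $(sT,T)$, where $T$ is large. After a small perturbation, there is no saddle connection in its direction. Apply Lemma \ref{lem:cyl} to $u_sD$ in the vertical direction, noting that $m$, $\Delta$ and $|X|$ do not depend on $s$. We get a cylinder whose holonomy has horizontal component at most $\kappa|X|/T<\min_i\ell_i$. So $D=D(0)$ contains a cylinder that is not horizontal.

Its closed trajectories cross the horizontal saddle connections at interior points. Hence it persists in $D(t)$ for all $t$ in a neighborhood of $0$, with nearly the same holonomy and area. The linear flow $t(s)$ returns to this neighborhood with bounded gaps, and $(*)$ follows.

\emph{Step 4: vertical holonomies bounded by $y_0$ give (a).} We have $a(s,y)=F(t(s),y)$, where $F(t,y)$ is the area that survives the vertical flow in $D(t)$ for time $y$. The function $F$ vanishes for $y>y_0$. It is continuous by dominated convergence, because for given $(t,y)$ the survival of almost every point is unaffected by a small change of $(t,y)$.

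Let $G(y)$ be the Haar average of $F(\cdot,y)$ over the closure of $t(\R)$. It is nonincreasing, and positive near $0$. The flow on this closure is uniquely ergodic. So for each $\delta>0$ there is $\tau$ such that Lemma \ref{lem:avg} applies with
$$G_-=(G-\delta)_+,\qquad G_+=G+\delta\mathbf 1_{[0,y_0]}.$$
For fixed $\varepsilon$, directions outside $(-\varepsilon,\varepsilon)$ contribute nothing once $T$ is large. Let $T\to\infty$, then $\varepsilon\to0$, then $\delta\to0$. We find that $\pi|X|\,TP_D(T)\to2\int_0^{y_0}G(y)\,dy>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tri}]
Part (i) follows from Theorem \ref{thm:main}. The upper bound in (iii) follows from Theorem \ref{thm:upper}, applied to a segment inside a wall.

Suppose that some nonempty $D_\theta$ satisfies Proposition \ref{prop:alt}(b). Then $D$ has infinitely many non-escaping cylinders, and $P_D(T)\gg(\log T)/T$ by Theorem \ref{thm:main}.

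Otherwise every nonempty $D_\theta$ satisfies Proposition \ref{prop:alt}(a). By Lemma \ref{lem:local}, every direction then has a punctured neighborhood in which $D_\theta=\emptyset$. So the set $\Theta=\{\theta:D_\theta\ne\emptyset\}$ is finite, and there are finitely many non-escaping cylinders.

By the same lemma and compactness, the directions outside any neighborhood of $\Theta$ contribute nothing to $P_D(T)$ for large $T$. A small neighborhood of $\theta\in\Theta$ contributes $(1+o(1))P_{D_\theta}(T)$. Hence $TP_D(T)$ converges, and the limit is positive if $\Theta\ne\emptyset$.

The two cases are distinguished by whether the number of non-escaping cylinders is infinite. This proves (ii) and (iii).
\end{proof}

\section{Proof of Theorem \ref{thm:lattice}}

Let $\Sigma_0\subset\Sigma$ be a nonempty set containing the cone points. Suppose that the derivatives of the affine automorphisms preserving $\Sigma_0$ form a lattice. An \emph{axis} is a saddle connection of $(X,\Sigma_0)$, or the central closed trajectory of a maximal cylinder of $(X,\Sigma_0)$. By Veech's theorem \cite{Vee}, the direction of an axis decomposes $(X,\Sigma_0)$ into cylinders with commensurable moduli, and every other direction is minimal.

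Call a domain $D$ \emph{admissible} if $(\inte\overline D)\setminus D$ lies in the union of $\Sigma$ and finitely many axes. If $D$ is admissible, so is every nonempty $D_\theta$.

The domain of a lattice polygon is admissible. Here $\Sigma_0$ is the set of cone points if $g\ge2$. If $g=1$, it is the set of lifts of the vertices, which differ by torsion points. Each lift of a side is fixed pointwise by a reflection of $(X,\Sigma_0)$. So it lies on a saddle connection or on a closed trajectory fixed by that reflection, and such a trajectory is central in its cylinder.

\begin{lemma}\label{lem:periodic}
Let $D$ be admissible, let $\theta$ be horizontal, and suppose $D_\theta\neq\emptyset$. Then $\theta$ is the direction of an axis, and there is $\tau>0$ such that the function $a$ of the domain $D_\theta$ satisfies $a(s+\tau,y)=a(s,y)$.
\end{lemma}

\begin{proof}
If $\theta$ were minimal, $D$ would contain a dense horizontal trajectory. Then $\overline D=X$, so the walls would lie on axes. They would be transverse to this trajectory, which would have to cross them. Hence $\theta$ is the direction of an axis.

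For a suitable $\tau>0$, there is thus an affine automorphism $f$ with derivative $u_{-\tau}$ that performs an even number of Dehn twists in each horizontal cylinder of $(X,\Sigma_0)$. It preserves every horizontal closed trajectory and fixes every horizontal axis pointwise.

In particular, $f$ preserves $\inte K_\theta(D)$. The set $(\inte K_\theta(D))\setminus D_\theta$ consists of finitely many points and horizontal segments, and the segments lie on axes. So $f$ preserves $D_\theta$ up to a finite set, which proves the lemma.
\end{proof}

\begin{defn}\label{def:depth}
The \emph{depth} $d(D,\theta)$ is the supremum of the integers $k$ for which there are directions $\theta=\theta_0,\theta_1,\dots,\theta_k$, with $\theta_{i+1}\ne\theta_i$, such that
$$(\cdots(D_{\theta_0})_{\theta_1}\cdots)_{\theta_k}\ne\emptyset.$$
We set $d(D,\theta)=-1$ if $D_\theta=\emptyset$.
\end{defn}

\begin{prop}\label{prop:depth}
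Let $D$ be admissible and let $k\ge0$.
\begin{enumerate}[(a)]
\item If $d(D,\theta)\ge k$, then $I_D(T,J)\gg(\log T)^k/T$ for every open arc $J\ni\theta$.
\item If $d(D,\theta)=k$, there is $c(D,\theta)>0$ such that $I_D(T,J)\sim c(D,\theta)(\log T)^k/T$ for every sufficiently small open arc $J\ni\theta$.
\end{enumerate}
\end{prop}

Before proving this, we record how (b) passes from single directions to compact sets of directions. By Lemma \ref{lem:local}, a direction of finite depth $j\ge0$ has a punctured neighborhood in which the depth is less than $j$. Near a direction of depth $-1$, the depth is $-1$ and $I_D$ vanishes for large $T$.

Suppose that (b) is known for all depths up to $k$. Let $\psi\ge0$ be a continuous function whose support contains only directions of depth at most $k$. Let $r$ be continuous and positive on this support. Then
\begin{equation}\label{eq:weighted}
\int\psi(\theta)A_D(r(\theta)T,\theta)\,d\theta=\Big(\sum_{d(D,\theta)=k}\frac{c(D,\theta)\psi(\theta)}{r(\theta)}+o(1)\Big)\frac{(\log T)^k}{T}.
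\end{equation}
Indeed, the support contains finitely many directions of depth $k$. On a small arc around each of them, $\psi$ and $r$ are nearly constant, and we use (b) and the monotonicity of $A_D$. The rest of the support is covered by finitely many arcs whose contribution has lower order.

\begin{proof}[Proof of Proposition \ref{prop:depth}]
Take $\theta$ horizontal. By Lemma \ref{lem:local}, we may replace $D$ by $D_\theta$. By Lemma \ref{lem:periodic}, Lemma \ref{lem:avg} applies with $G_-=G_+=G$, where for any $s_*\in\R$,
\begin{equation}\label{eq:G}
G(y)=\frac1\tau\int_0^\tau a(s,y)\,ds=\frac1\tau\int_\R\Big(1-\frac{|s-s_*|}\tau\Big)_+A_D\big(y\sqrt{1+s^2},\operatorname{arccot}s\big)\,ds.
\end{equation}
We prove both statements by induction on $k$.

Let $k=0$. The function $G$ is positive near $0$, so Lemma \ref{lem:avg} gives (a). If $d(D,\theta)=0$, every other direction has depth $-1$. Then $G$ has bounded support, and for large $T$ the directions outside $(-\varepsilon,\varepsilon)$ contribute nothing. Letting $T\to\infty$ and then $\varepsilon\to0$ in Lemma \ref{lem:avg}, we get (b) with $c(D,\theta)=2\int_0^\infty G(y)\,dy$.

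Let $k\ge1$, and choose $s_*$ so that the direction $\operatorname{arccot}s_*$ has depth at least $k-1$. By \eqref{eq:G} and the induction hypothesis, $G(y)\gg(\log y)^{k-1}/y$ for large $y$. Lemma \ref{lem:avg} now gives (a).

If $d(D,\theta)=k$, every other direction has depth at most $k-1$. So \eqref{eq:weighted} applies to \eqref{eq:G}, and it gives
$$G(y)\sim c'\,\frac{(\log y)^{k-1}}{y}\qquad\text{for some }c'>0.$$
Hence $\int_0^{T\tan\varepsilon}G(y)\,dy\sim c'(\log T)^k/k$ for each fixed $\varepsilon$. The directions outside $(-\varepsilon,\varepsilon)$ contribute $O_\varepsilon((\log T)^{k-1}/T)$, again by \eqref{eq:weighted}. Letting $T\to\infty$ and then $\varepsilon\to0$, we get (b) with
\begin{equation}\label{eq:rec}
c(D,\theta)=2c'/k.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Let $D$ be any admissible domain with a non-escaping cylinder. By Proposition \ref{prop:depth}(a) and Theorem \ref{thm:upper}, all depths are at most $2g-1$. Let $k\ge0$ be the largest one, and apply \eqref{eq:weighted} with $\psi=r=1$.
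\end{proof}

\subsection{Proof of Proposition \ref{prop:ex}}

\begin{proof}[Proof of (a)]
Up to finitely many points, $D$ is the torus $\R^2/(2\Z)^2$ minus the slit $[-h,h]\times\{0\}$. For horizontal $\theta$ we have $D_\theta=D$, and we may take $\tau=1$.

For any other direction, $D_\theta$ is nonempty exactly when $\theta$ is the direction of a primitive integer vector $(p,q)$ with $1\le q<1/h$. Up to finitely many points, $D_\theta$ is then a cylinder of circumference $\ell=2\sqrt{p^2+q^2}$ and width $w=4(1-qh)/\ell$. These directions have depth $0$. The integral in \eqref{eq:corridor} shows that
$$c(D,\theta)=\ell w^2=16(1-qh)^2/\ell.$$

Apply \eqref{eq:weighted} to \eqref{eq:G}. We have $|ds|=(1+s^2)|d\theta|$ and $r=\sqrt{1+s^2}$, and at $s=p/q$ we have $r=\ell/(2q)$. Summing over $p/q$ modulo $1$ gives
$$G(y)\sim\frac{c'}y,\qquad c'=8\sum_{1\le q<1/h}\frac{\varphi(q)}q(1-qh)^2.$$
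Since $|X|=4$, equation \eqref{eq:rec} gives $P(T)\sim\frac{2c'}{4\pi}\cdot\frac{\log T}T$, as claimed.
\end{proof}

\begin{proof}[Proof of (b) and (c)]
Let $n=2g$. Arrange unit squares $Q_1,\dots,Q_n$ in a staircase, with $Q_{i+1}$ to the right of $Q_i$ for odd $i$ and above $Q_i$ for even $i$. Close up each row and each column into a cylinder. This gives a square-tiled surface with two vertices, and hence of genus $g$. It is a lattice surface \cite{GJ}.

Let $D$ be the complement of the vertices and of the top side of $Q_n$. This domain is admissible. The horizontal direction traps all the squares. The vertical direction then traps $Q_1,\dots,Q_{n-1}$. Inside that set, the horizontal direction traps $Q_1,\dots,Q_{n-2}$, and so on down to $Q_1$. So the largest depth is at least $n-1=2g-1$. It cannot be larger, and the proof of Theorem \ref{thm:lattice} gives (b).

For (c), regard the same staircase as a billiard table, with the top side of $Q_n$ as its hole. It is a lattice polygon. Its horizontal and vertical orbits run along the rows and columns, so the same sequence of directions shows that $k\ge n-1$.
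\end{proof}

\end{document}
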